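\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\tor}{\mathfrak t}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\large\bf INSTANTONS AND THE CLASSIFICATION OF\\ NONCOMMUTATIVE $4$-SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve the Connes--Landi equations $ch_0(e)=ch_1(e)=0$, $ch_2(e)\neq0$ for a selfadjoint idempotent $e\in\Mat_4(A)$. We assume either that $2e-1$ has at least five linearly independent entries, or that its entries do not commute and $A$ has a faithful trace. Apart from a degenerate case of zero charge, every solution comes from one of three explicit families of noncommutative $4$-spheres, with $7$, $5$ and $5$ parameters. The first enlarges the three-parameter family of Connes and Dubois-Violette. The second consists of unimodular versions of the quantum spheres $S^4_q$. The third does not pass through the classical sphere. A very general member of each family has the classical growth and a nontrivial instanton.
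\end{abstract}

\section{Introduction}

Our aim is to determine the noncommutative $4$-spheres on which the Chern--Connes classes of the instanton behave as on the ordinary sphere. These are the unital $*$-algebras $A$ generated by the entries of a selfadjoint idempotent $e\in\Mat_4(A)$ such that
\begin{equation}\label{CL}
ch_0(e)=0,\qquad ch_1(e)=0,\qquad ch_2(e)\neq0 .
\end{equation}
Under these conditions $ch_2(e)$ is a Hochschild cycle, and it can serve as the volume form required by the axioms of spin geometry \cite{co96}.

The problem goes back to \cite{cojmp,cl}. Connes and Landi \cite{cl} found the solutions $S^4_\theta$ and described the totality of solutions implicitly, as a noncommutative Grassmannian. Connes and Dubois-Violette \cite{cdv,cdv2} solved the corresponding problem in dimension three, and by suspension they obtained a three-parameter family $S^4_{\bf u}$ of solutions of (\ref{CL}). Further spheres in higher dimensions were constructed in \cite{dvl}. The $q$-deformed spheres behave differently. D\c{a}browski, Landi and Masuda \cite{dlm} found that on the suspension $S^4_q$ of $SU_q(2)$ the component $ch_1(e)$ is $1-q^2$ times a nonzero chain, and a similar defect occurs in \cite{si1}; see also \cite{bg}. On the spheres of \cite{si2} it vanishes up to boundaries. To our knowledge the classification in dimension four has remained open.

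Here we show that the solutions fall into three families, which we call elliptic, dynamical and symplectic, together with a degenerate case in which $ch_2(e)$ is zero in cyclic homology (Theorem~\ref{class}). We need one of two hypotheses. The first asks for at least five independent coordinates, as on the classical sphere. The second asks for noncommuting coordinates and a faithful trace, such as the noncommutative integral of a spin geometry. The spheres $S^4_{\bf u}$ have codimension four in the elliptic family. The dynamical family is indexed by the matrices $T\in SL_3(\R)$. The same construction with $T=\diag(q,q,1)$ gives $S^4_q$, and the factor $1-q^2$ of \cite{dlm} turns out to be $1-\det T$. The symplectic family stays away from the classical sphere.

We then prove that the three families are distinct irreducible components, and that their very general members have the classical growth and no dimension drop (Theorem~\ref{flat}). For the dynamical and symplectic families we also construct faithful Hilbert space representations (Theorem~\ref{reps}). The classification rests on the isomorphism $su(4)\simeq so(6)$. It turns the equation $ch_1(e)=0$ into the simultaneous vanishing of the Pfaffian and of the Cartan $3$-form on a space of skew matrices.

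\section{The algebras of the three families}

Let $\h$ be the real vector space of traceless Hermitian $4\times4$ matrices. We call a subspace $V\subset\h$ {\em null} if
\[
\tr(m_1m_2m_3)=0\qquad\mbox{for all }m_1,m_2,m_3\in V .
\]
Given a basis $\gamma_\mu$ of $V$, let $A_V$ be the unital $*$-algebra with selfadjoint generators $x^\mu$ and relations
\[
s^2=1,\qquad\mbox{where}\quad s=\sum_\mu\gamma_\mu x^\mu .
\]
It carries the selfadjoint idempotent $e_V=(1+s)/2$. We specify $V$ by writing down $s$, so that $V$ consists of the matrices obtained by giving real values to the selfadjoint generators. The Pauli matrices are denoted by $\sigma_j$.

\bigskip
{\em The elliptic family.} On the matrices
\begin{equation}\label{ambE}
m=\begin{pmatrix}z&U\\U^*&-z\end{pmatrix},\qquad z\in\R,\quad U\in\Mat_2(\C),
\end{equation}
the form $\tr(m_1m_2m_3)$ is the cyclic sum of $2i\,z_1\,\Omega(U_2,U_3)$, where $\Omega(U,U')=\im\tr(UU'^*)$ is a symplectic form. Put $u_0=1$ and $u_j=i\sigma_j$. For $\varphi,\lambda\in\R^4$ we take
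\begin{equation}\label{E}
U=\sum_{\mu=0}^3e^{i\varphi_\mu}\,(x^\mu+i\lambda_\mu z)\,u_\mu .
\end{equation}
The matrices $e^{i\varphi_\mu}u_\mu$ span a Lagrangian subspace, so this defines a five-dimensional null space. The relations say that $z$ is central and $UU^*=U^*U=1-z^2$. For $\lambda=0$ these are the spheres $S^4_{\bf u}$ of \cite{cdv}, which are built from Sklyanin's elliptic algebras.

\bigskip
{\em The dynamical family.} On the matrices
\begin{equation}\label{ambD}
m=\begin{pmatrix}\sigma\cdot x&w\\w^*&-\sigma\cdot y\end{pmatrix},\qquad x,y\in\R^3,\quad w\in\C,
\end{equation}
one has
\begin{equation}\label{cubD}
\tr(m_1m_2m_3)=2i\,\big(\det(x_1,x_2,x_3)-\det(y_1,y_2,y_3)\big).
\end{equation}
Thus $y=Tx$ defines a five-dimensional null space for each $T\in SL_3(\R)$. The relations are
\begin{equation}\label{D}
[x^j,x^k]=0,\qquad xw=wy,\qquad ww^*+|x|^2=1=w^*w+|y|^2 ,
\end{equation}
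with $y=Tx$. This is a generalized Weyl algebra in the sense of \cite{bav}. We borrow the word `dynamical' from the related construction in \cite{si2}.

The relations (\ref{D}) make sense for any $T\in GL_3(\R)$, and then (\ref{cubD}) gives
\[
ch_1(e)=\frac i4\,(1-\det T)\sum\epsilon_{jkl}\,x^j\ot x^k\ot x^l .
\]
Take $T=\diag(q,q,1)$, put $\alpha=w$, $\beta=x^1-ix^2$, $z=x^3$, and exchange the second and fourth basis vectors of $\C^4$. The result is the sphere $S^4_q$ with the idempotent of \cite{dlm}. The choice $T=\diag(q,q,q^{-2})$ removes $ch_1(e)$, at the price of a noncentral $z$.

\bigskip
{\em The symplectic family.} Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in $2\times2$ blocks, and $m^\sharp=Jm^tJ^{-1}$. The space $\s$ of Hermitian matrices with $m^\sharp=-m$ consists of
\begin{equation}\label{ambS}
m=\begin{pmatrix}z_1&a&c&b\\a^*&z_2&b&d\\c^*&b^*&-z_1&-a^*\\b^*&d^*&-a&-z_2\end{pmatrix},\qquad z_1,z_2\in\R,\quad a,b,c,d\in\C .
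\end{equation}
Since $\sharp$ reverses products, $\tr(m_1m_2m_3)$ is alternating on $\s$. Summing the wedge products of the entries in positions $jk$, $kl$, $lj$, one finds that it is a nonzero multiple of
\begin{multline}\label{cubS}
z_1\w(a\w\bar a+b\w\bar b+c\w\bar c)+z_2\w(-a\w\bar a+b\w\bar b+d\w\bar d)\\
+2i\im(a\w b\w\bar c+a\w d\w\bar b).
\end{multline}
Now let $a,b,c,d$ be complex linear forms in three further selfadjoint generators $y^1,y^2,y^3$, whose real and imaginary parts together span all three. Write $[a]=\re a\w\im a$. We get a five-dimensional null space exactly when
\begin{equation}\label{S}
[c]=-[a]-[b],\qquad[d]=[a]-[b],\qquad\im(a\w b\w\bar c+a\w d\w\bar b)=0 .
\end{equation}

The solution $a=y^1$, $b=y^2$, $c=-d=iy^3$ will be called the {\em pentagon sphere}. Its null space has the basis
\begin{equation}\label{pauli}
\gamma_1,\dots,\gamma_5\;=\;\sigma_3\ot\sigma_1,\quad\sigma_1\ot\sigma_1,\quad\sigma_3\ot1,\quad\sigma_2\ot\sigma_3,\quad\sigma_3\ot\sigma_3 .
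\end{equation}
With indices modulo $5$, the matrix $\gamma_j$ anticommutes with $\gamma_{j+1}$ and commutes with $\gamma_{j+2}$. As for the Dirac matrices, $\gamma_1\cdots\gamma_5$ is a scalar, and the sixteen products of at most two distinct $\gamma_j$ form a basis of $\Mat_4(\C)$. The relations are therefore
\[
x^jx^{j+1}=x^{j+1}x^j,\qquad x^jx^{j+2}=-x^{j+2}x^j,\qquad\sum_j(x^j)^2=1 .
\]

\section{The instantons and their classification}

Let $A\neq0$ be a unital $*$-algebra, $e\in\Mat_4(A)$ a selfadjoint idempotent, and $s=2e-1$. Up to normalization,
\[
ch_n(e)=\tr\big((e-\tfrac12)\ot e^{\ot2n}\big)\in A\ot(A/\C1)^{\ot2n},
\]
where $\tr$ contracts the matrix indices cyclically.

We first observe that {\em $ch_0(e)=ch_1(e)=0$ if and only if $s=\sum\gamma_\mu x^\mu$, with $x^\mu$ selfadjoint and $\gamma_\mu$ a basis of a null space}. The `if' part is clear. Conversely, write $s=\gamma_0+\sum_{\mu\geq1}\gamma_\mu x^\mu$ with $1,x^1,x^2,\dots$ selfadjoint and linearly independent. The two equations say that $\tr\gamma_\alpha=0$ and $\tr(\gamma_\alpha\gamma_\mu\gamma_\nu)=0$ for $\alpha\geq0$ and $\mu,\nu\geq1$. The identity $\tr(\gamma_\alpha s^2)=0$ then has no quadratic terms, and its constant term gives $\tr(\gamma_\alpha\gamma_0^2)=0$. Hence the $\gamma_\alpha$ span a null space.

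In this situation $\chi(e)=\tr(s^{\ot5})$ is a Hochschild cycle, and its image in the normalized complex is $32\,ch_2(e)$. We call its class in the cyclic homology group $HC_4(A)$ the {\em charge} of $e$. Since
\[
\chi(e)=16\,\big(\tr e^{\ot5}-\tr(1-e)^{\ot5}\big),
\]
the charge is a nonzero multiple of the Chern character \cite{lo} of $[e]-[1-e]\in K_0(A)$. It is constant along any smooth path of such idempotents with entries in a fixed finite-dimensional space. Indeed $\dot e=[k,e]$ with $k=[\dot e,e]$, and $\tr([k,e]\ot e^{\ot4})$ is the boundary of $\tr(k\ot e^{\ot5})$.

A subspace of $\h$ will be called {\em odd} if some unitary matrix anticommutes with all its elements. If the coefficients of $s$ lie in an odd subspace, then $\chi(e)=0$ and so $ch_2(e)=0$.

\begin{theorem}\label{class}
Let $e$ satisfy (\ref{CL}). Assume one of the following:
\begin{itemize}
\item[(i)] the entries of $s$ span a space of dimension at least five;
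\item[(ii)] the entries of $s$ do not all commute, and $A$ has a trace $\tau$ with $\tau(a^*a)>0$ for $a\neq0$.
\end{itemize}
Then, after conjugation by a constant unitary matrix, one of two cases occurs.
\begin{itemize}
\item[(1)] $e$ is the image of $e_V$ under a unital $*$-homomorphism $A_V\to A$, where $V$ belongs to the elliptic, the dynamical or the symplectic family.
\item[(2)] $s$ has the form (\ref{ambD}), with $x,y\in A^3$, $w\in A$ and $n\cdot x=n'\cdot y=0$ for some unit vectors $n,n'\in\R^3$. In this case the charge is zero.
\end{itemize}
\end{theorem}

In particular, if the charge is nonzero and the entries of $e$ generate $A$, then $A$ is a quotient of one of the algebras of Section~2.

To prove the theorem we identify $\h\simeq su(4)$ with $so(6)=\Lambda^2\R^6$. Unitary conjugations then act as $SO(6)$. The real part of $\tr(m_1m_2m_3)$ is symmetric. For a matrix $m$ with eigenvalues $\pm\theta_1\pm\theta_2\pm\theta_3$, with an even number of minus signs, $\tr m^3=24\,\theta_1\theta_2\theta_3$, which is a multiple of the Pfaffian. The imaginary part is $\frac1{2i}\tr([m_1,m_2]m_3)$. Therefore $V\subset\Lambda^2\R^6$ is null if and only if
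\begin{equation}\label{null}
\omega\w\omega\w\omega=0\quad\mbox{for all }\omega\in V,\qquad\mbox{and}\qquad[V,V]\perp V .
\end{equation}

Over $\C$, spaces satisfying the first condition were studied in \cite{mm,com} and classified in \cite{bvb}. We need a real version, for which we give a direct proof. Let $k_1,k_2$ be a basis of $\R^2$. For any vector space $H$ we have
\[
\Lambda^2(\R^2\ot H)=(\Sym^2\R^2\ot\Lambda^2H)\oplus(\Lambda^2\R^2\ot\Sym^2H),
\]
where $\rho\ot(h\w h')=\sum\rho^{ij}(k_i\ot h)\w(k_j\ot h')$.

\begin{lemma}
Let $V\subset\Lambda^2\R^6$ be a subspace on which $\omega\w\omega\w\omega=0$. Then one of the following holds.
\begin{itemize}
\item[(a)] $V\subset\Lambda^2\R^5$ for some hyperplane $\R^5$.
\item[(b)] $V\subset v\w\R^6+\Lambda^2\R^3$ for some $v\neq0$ and some $\R^3\subset v^\perp$.
\item[(c)] $V\subset\Pi\w\R^6$ for some plane $\Pi$.
\item[(d)] $\dim V\geq5$ and $V\subset\Sigma\ot\Lambda^2\R^3$, for some linear identification $\R^6=\R^2\ot\R^3$ and some plane $\Sigma\subset\Sym^2\R^2$.
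\item[(e)] $P(H)\subset V\subset P(H)\oplus S$. Here $\R^6=N\oplus F$, the plane $N$ has a basis $n_1,n_2$, $F=\R^2\ot H$ with $\dim H=2$, and
\[
P(h)=\sum_in_i\w(k_i\ot h),\qquad S=\Sym^2\R^2\ot\Lambda^2H .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that some $v\neq0$ satisfies $v\w\omega\w\omega=0$ for all $\omega\in V$. The image of $V$ in $\Lambda^2(\R^6/\R v)$ then consists of decomposable elements. Such elements of a linear space have a common factor or lie in the exterior square of a $3$-space. This gives (c) or (b).

Assume from now on that (a), (b) and (c) fail. The elements of rank four are then dense in $V$. Their four-dimensional supports span $\R^6$ and have zero intersection. So the annihilators of these supports are planes which have no common line and do not lie in a $3$-space. Two of these planes must therefore meet trivially. This gives $\omega_1,\omega_2\in V$ with supports $F_1,F_2$ such that $N=F_1\cap F_2$ is a plane.

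By polarization $\omega_1^2\w\omega_2=\omega_2^2\w\omega_1=0$, which means $\omega_j\in N\w F_j$. Thus $\omega_j=n_1\w f_{1j}+n_2\w f_{2j}$, where the six vectors form a basis. Writing $f_{ij}=k_i\ot h_j$, we obtain $P(H)\subset V$.

Write a general element of $V$ as
\[
\omega=\lambda\,n_1\w n_2+n_1\w g_1+n_2\w g_2+\beta,\qquad g_i\in F,\quad\beta\in\Lambda^2F .
\]
The equation $P(h)^2\w\omega=0$ gives $\beta\w(k_1\ot h)\w(k_2\ot h)=0$ for all $h$. Hence $\beta=\rho(\omega)\ot(h_1\w h_2)$ with $\rho(\omega)\in\Sym^2\R^2$. Since (c) fails, $\rho(\omega)$ is not always zero.

Suppose that $\rho(\omega)$ is always degenerate. Then it is always a multiple of one square, which we may take to be $k_1\ot k_1$. The equation $P(h)\w\omega^2=0$ now gives $\beta\w(k_2\ot h)\w g_1=0$ for all $h$. So $g_1\in k_1\ot H$ whenever $\beta\neq0$, and by density always. This is case (b) with $v=n_2$, which was excluded.

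Therefore some $\omega\in V$ has $\rho=\rho(\omega)$ nondegenerate. Its support is a complement of $N$, and we replace $F$ by this support, lifting the vectors $k_i\ot h_j$. Then $\omega=\rho\ot(h_1\w h_2)$. The expression of $P(h)$ can change only by a multiple of $n_1\w n_2$, and this multiple is zero because $\omega^2\w P(h)=0$. Define vectors $k_j\ot h_3$ by $n_i=\sum_j\rho^{ij}k_j\ot h_3$. We obtain $\R^6=\R^2\ot\R^3$ and $V\supset\rho\ot\Lambda^2\R^3$.

Wedging with the squares of the elements of $\rho\ot\Lambda^2\R^3$ detects the component in $\Lambda^2\R^2\ot\Sym^2\R^3$. Hence $V\subset\Sym^2\R^2\ot\Lambda^2\R^3$. This is a space of $3\times3$ matrices. On it $\omega^3$ is a nonzero $SL_3$-invariant cubic, so it is a multiple of the determinant. The row corresponding to $\rho$ can be changed freely within $V$. Consequently the image of $V$ in $(\Sym^2\R^2/\R\rho)\ot\Lambda^2\R^3$ consists of tensors of rank at most one. If these have a common second factor, we choose the basis of $\R^3$ so that it is $h_1\w h_2$, and we get (e). Otherwise they have a common first factor and span at least a plane, and we get (d).
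\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Write $s=\sum\gamma_\mu x^\mu$, where the $x^\mu$ are selfadjoint and linearly independent and the $\gamma_\mu$ form a basis of a null space $V$. This space is not odd, and (i) means $\dim V\geq5$. We go through the five cases of the Lemma.

\medskip
{\em Case (a).} After conjugation $V\subset\s\simeq so(5)$, where the first condition in (\ref{null}) is automatic. Enlarge $V$ to a maximal null subspace of $\s$, taking the additional coordinates to be zero. Any element orthogonal to $[V,V]$ can be adjoined to $V$, so $[V,V]$ spans the orthogonal complement of $V$ in $\s$.

If $\dim V\leq4$, this forces $\dim V=4$ and the six brackets $[\gamma_\mu,\gamma_\nu]$ are independent. The anticommutators of the $\gamma_\mu$ and the identity matrix are orthogonal to $\s$. So $s^2=1$ implies $\sum_{\mu<\nu}[\gamma_\mu,\gamma_\nu]\,[x^\mu,x^\nu]=0$, and the $x^\mu$ commute. Then both (i) and (ii) fail.

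Let $\dim V\geq5$. The decomposable elements of $\Lambda^2\R^5$ form a projective variety of codimension $3$ and odd degree $5$. Hence a generic four-dimensional real subspace contains a nonzero decomposable element, and by compactness every one does. Take such an element $\omega\in V$, and split $\R^5=\R^2\oplus\R^3$ orthogonally, with $\R^2$ its support. On $\omega^\perp=(\R^2\w\R^3)\oplus\Lambda^2\R^3$ the form $\langle\omega,[\,\cdot\,,\cdot\,]\rangle$ has rank six and kernel $\Lambda^2\R^3$. The subspace $V\cap\omega^\perp$ is isotropic of dimension at least four, so it meets $\Lambda^2\R^3$. Thus $\omega$ lies in a Cartan subalgebra $\tor\subset V$.

Conjugate $\tor$ to the diagonal matrices in (\ref{ambS}). Then $V=\tor\oplus V'$, where $V'$ lies in the space $\C^4$ with coordinates $a,b,c,d$. By (\ref{cubS}) the equations (\ref{S}) hold on $V'$. If $\dim V=5$, we are in the symplectic family.

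Suppose that $\dim V'\geq4$. The space $V'$ is isotropic for all the forms
\[
(\lambda-\mu)[a]+(\lambda+\mu)[b]+\lambda[c]+\mu[d],
\]
so it is Lagrangian for two generic ones, $\Omega_1$ and $\Omega_2$. It is then invariant under $\Omega_1^{-1}\Omega_2$, which has distinct eigenvalues on the four copies of $\C$. Hence $V'$ is a sum of four real lines, one in each copy. A diagonal conjugation makes $a$ and $b$ real on $V'$, and the last equation in (\ref{S}) makes $c$ and $d$ real too. Then $J$ anticommutes with $V$, which is a contradiction.

\medskip
{\em Case (b).} The space $v\w\R^6$ corresponds to the span of five Dirac matrices, and $\Lambda^2\R^3$ to the commutators of three of them. Choosing these three to be $\diag(\sigma_j,-\sigma_j)$, we may assume that $V$ consists of matrices (\ref{ambD}). By (\ref{cubD}), the forms $x^1\w x^2\w x^3$ and $y^1\w y^2\w y^3$ agree on $V$. If they are nonzero, then $y=Tx$ on $V$ with $\det T=1$. So $V$ lies in a member of the dynamical family, and (1) holds.

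If they are zero, $s$ has the form described in (2), and we must show that the charge vanishes. When $n'=\pm n$, the matrix $\diag(\sigma\cdot n,-\sigma\cdot n)$ anticommutes with $s$ and $\chi(e)=0$. In general, $s^2=1$ amounts to (\ref{D}) together with $[y^j,y^k]=0$. These relations give $w\,(n\cdot y)=(n\cdot x)\,w=0$, and also $w\,(n'\cdot y)=0$. Hence $w\,Ry=wy$ for every rotation $R$ about the axis $n\times n'$, and replacing $y$ by $Ry$ preserves the relations. Rotating $n'$ into $n$ gives a path of solutions which ends in the case $n'=n$. So the charge is zero.

\medskip
{\em Case (c).} Conjugate the area form of $\Pi$ to a multiple of $\diag(1,1,-1,-1)$. Then $\Pi\w\R^6$ becomes the space (\ref{ambE}). Since $V$ is not odd, $z$ is nonzero on $V$. The subspace $V\cap\{z=0\}$ is isotropic for $\Omega$, so it lies in a Lagrangian subspace $L$.

We bring $L$ to normal form as in \cite{cdv}. It is the image of $\sum\R u_\mu$ under an element of $U(4)$, which can be written $O_1DO_2$ with $O_1,O_2\in SO(4)$ and $D$ diagonal. The block diagonal group $SU(2)\times SU(2)$ acts on the $u_\mu$ as $SO(4)$. We may therefore assume $L=\sum\R e^{i\varphi_\mu}u_\mu$. Since $iL$ is a complement of $L$, the space $V$ lies in one of the spaces (\ref{E}), and (1) holds.

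\medskip
{\em Case (d).} Every plane $\Sigma\subset\Sym^2\R^2$ is the kernel of $Y\ot1-1\ot Y$ on $\R^2\ot\R^2$ for some traceless $Y\neq0$. We scale $Y$ so that $Y^2=\kappa\in\{1,0,-1\}$, and put $X=Y\ot1$ on $\R^6$. Then $\Sigma\ot\Lambda^2\R^3$ is the six-dimensional space
\[
V_X=\{\omega\in\Lambda^2\R^6:(X\ot1)\omega=(1\ot X)\omega\}.
\]

There is an orthogonal basis $v_j$, $v_j'=Xv_j$ ($j=1,2,3$) with $|v_j|=1$, such that the numbers $t_j=|v_j'|^2$ are at least $1$ if $\kappa\neq0$. For $\kappa=0$, take eigenvectors of $X^tX$ orthogonal to $\ker X$. For $\kappa=\pm1$, the polar decomposition $X=O|X|$ satisfies $O^2=\kappa$ and $O|X|=|X|^{-1}O$. We take the eigenvectors of $|X|$ with eigenvalue greater than $1$, and complete the basis in the fixed space of $|X|$. There $X$ is an orthogonal complex structure or a symmetric involution of trace zero.

With $(j,k,l)$ running over the cyclic permutations of $(1,2,3)$, a basis of $V_X$ is
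\[
P_j=\kappa\,v_k\w v_l+v_k'\w v_l',\qquad Q_j=v_k\w v_l'+v_k'\w v_l .
\]
Let $p_j,q_j$ be the dual basis. Taking traces of triple products of these skew matrices shows that $\langle[\,\cdot\,,\cdot\,],\cdot\,\rangle$ is a nonzero multiple of
\[
\psi=(\kappa^3+t_1t_2t_3)\,p_1\w p_2\w p_3+\sum_j(\kappa t_j+t_kt_l)\,p_j\w q_k\w q_l .
\]
If $\kappa=-1$ and all $t_j=1$, then $X\in SO(6)$ acts on $V_X$ as $-1$, so $V$ is odd. Hence the first coefficient is positive.

Since $\psi$ vanishes on a hyperplane, $\ell\w\psi=0$ for some linear form $\ell\neq0$. Two terms of $\psi$ share only one variable, so there are no cancellations in $\ell\w\psi$. Thus each variable occurring in $\ell$ divides every nonzero term, and at most two coefficients are nonzero. Up to renumbering, this forces $\kappa=-1$, $t_3=1$, $t_1=t_2>1$ and $V=\ker p_3$.

We show that this last space admits no solution. Let $\Pi$ be the span of $v_3,v_3'$. The element $Q_3$ is selfdual or antiselfdual in $\Pi^\perp$. The elements $P_1,Q_1,P_2,Q_2$ span a subspace of $\Pi\w\Pi^\perp$ which is stable under rotations of $\Pi$. After conjugation, the elements of $V$ are therefore
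\[
\begin{pmatrix}z\sigma_3&U\\U^*&0\end{pmatrix},
\]
with $z\in\R$ and $U$ in a complex two-dimensional subspace of $\Mat_2(\C)$. Since $V$ is null, $\tr(\sigma_3UU^*)=0$. So the second row of $U$ is obtained from the first by a fixed unitary. Diagonalizing this unitary gives
\[
U=\begin{pmatrix}a&b\\\lambda a&\mu b\end{pmatrix},\qquad|\lambda|=|\mu|=1 .
\]
If $\lambda=-\mu$, the vectors $(1,\lambda)$ and $(1,\mu)$ are orthogonal and are exchanged by $\sigma_3$. Using them as the first two basis vectors, we see that $\diag(1,-1,-1,1)$ anticommutes with $V$, so $V$ is odd. If $\lambda\neq-\mu$, the equation $s^2=1$ gives
\[
2a^*a=1,\qquad a^*b=0,\qquad\bar\lambda\,aa^*+\bar\mu\,bb^*=0
\]
in $A$. Multiplying the last relation on the left by $a^*$ yields $a^*=0$, and so $1=0$. Case (d) does not occur.

\medskip
{\em Case (e).} Assume (ii). The matrix $\tau(x^\mu x^\nu)$ is real, symmetric and positive definite, and we may take it to be the identity. Applying $\tau$ to the entries of $s^2=1$ shows that $\sum\gamma_\mu^2$ is a scalar. For the corresponding elements $\omega_\mu\in P(\xi_\mu)+S$, with $\xi_\mu\in H$, this means $\sum\omega_\mu\w\omega_\mu=0$. The component in $\Lambda^2N\ot\Lambda^2F$ gives $\sum\xi_\mu\ot\xi_\mu=0$. So all $\xi_\mu$ vanish, contrary to $P(H)\subset V$.

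Assume (i), so that $V=P(H)\oplus S$. Write $n_i=\nu_i+g_i$ with $\nu_i\perp F$ and $g_i\in F$, and split $P=P'+P''$ accordingly. Modulo $S$, the element $P''(h)\in\Lambda^2F$ equals $(k_1\w k_2)\ot(h_0\cdot h)$ for some fixed $h_0\in H$.

If $h_0=0$, then $P'(H)\subset V$. The component of $[P'(h_1),P'(h_2)]$ in $\Lambda^2F$ is
\[
\pm\sum_{i,j}\langle\nu_i,\nu_j\rangle\,(k_i\ot h_1)\w(k_j\ot h_2).
\]
This is a nonzero element of $S$, which contradicts $[V,V]\perp S$.

If $h_0\neq0$, the orthogonal projection of $V$ to $\Lambda^2F$ is the hyperplane $\{\beta:\beta\w\delta=0\}$, where $\delta=(k_1\ot h_0)\w(k_2\ot h_0)$. Hence $[S,S]$ lies on the line spanned by the Hodge dual $*\delta$. Being decomposable, $*\delta$ has a nonzero component in both simple ideals of $\Lambda^2F=so(3)\oplus so(3)$. Since $\dim S=3$ exceeds the rank of $so(4)$, the bracket on $S$ is nonzero. So $S$ projects onto at least a plane in each ideal, and its centralizer in $\Lambda^2F$ is zero. But the bracket on $S$ is a scalar $2$-form times $*\delta$, and a $2$-form in dimension three has a kernel. This contradiction completes the proof.
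\end{proof}

\section{The parameters and the classes}

It remains to see that the three families are distinct and that they consist of genuine $4$-spheres. We now include in each family all unitary conjugates of its members. Through $W=V\ot\C$, a family becomes a subset of the Grassmannian of $5$-planes in $sl_4(\C)$, and we denote its Zariski closure by $Z$. A property holds for {\em very general} $V$ if it holds outside countably many proper closed subsets of $Z$. It then holds for almost all values of the parameters.

Let $R_V$ be the quadratic algebra in which only the traceless part of $s^2$ is set to zero. Then $s^2=r^2\cdot1$ for a quadratic element $r^2$, which is central because $s^2$ commutes with $s$. One has $A_V=R_V/(r^2-1)$. As algebras, both make sense for every $W\in Z$.

\begin{theorem}\label{flat}
The closures of the three families are irreducible, and none is contained in another. Up to conjugation, the elliptic, dynamical and symplectic families depend on $7$, $5$ and $5$ real parameters. For very general $V$ in each of them, $R_V$ is a Koszul algebra with Hilbert series $(1-t)^{-5}$, the element $r^2$ is not a zero divisor, and the charge of $e_V$ is nonzero.
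\end{theorem}

For such $V$ the space $F_nA_V$ of polynomials of degree at most $n$ has the classical dimension. Moreover $ch_2(e_V)$ is nonzero in $HH_4(A_V)$, and $[e_V]-2[1]$ has infinite order in $K_0(A_V)$.

\begin{proof}
{\em Irreducibility.} The first two families are images of connected analytic manifolds, so their closures are irreducible. For the third, let $\mathcal S$ be the set of five-dimensional null subspaces of $\s$. It is the zero set of a section of a rank $10$ bundle on a Grassmannian of dimension $25$.

We claim that this section is transverse. Otherwise there would be $V\in\mathcal S$ and $0\neq\xi\in\Lambda^3V$ such that the bracket kills every contraction of $\xi$ with a linear form. In a suitable basis, $\xi$ is $m_1\w m_2\w m_3$ or $m_1\w(m_2\w m_3+m_4\w m_5)$. Then $so(5)$ would contain three independent commuting elements, or a nonzero element with a centralizer of dimension at least five. Neither exists. Thus $\mathcal S$ is an analytic manifold of dimension $15$.

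Consider the solutions of (\ref{S}). The forms $a$ with a given value of $[a]$ make up a copy of $SL_2(\R)$ if this value is nonzero, and a set of dimension four if it is zero. Call a solution {\em special} if $[c]=0$, or $[d]=0$, or the real and imaginary parts of $a,b$ span at most a plane. In the first two cases the solutions depend on at most $6+3+4+3$ or $4+4+4+4$ parameters. In the remaining case they depend on at most $10+3+3$. Each of these numbers is $16$.

Conjugation by $Sp(2)$ adds ten parameters, while the diagonal torus and the changes of the basis $y^j$ remove eleven. So the pairs $(V,\tor)$ arising from special solutions form a set of dimension at most $15$. By Case (a) above, every hyperplane of $V\in\mathcal S$ contains a decomposable line, and each such line lies in some $\tor\subset V$. Each $\tor$ contains only two decomposable lines. Hence $V$ contains a semialgebraic family of Cartan subalgebras of positive dimension. The spaces $V$ having only special normal forms therefore make up a set of dimension at most $14$, and the others are dense in $\mathcal S$.

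For a nonspecial solution, the last equation in (\ref{S}) is a nonconstant affine equation for $d\in SL_2$. Indeed, otherwise $a\w\bar b$ would be a multiple of $[d]$, and the solution would be special. Now complexify the equations, keeping the conditions that $[c],[d]\neq0$ and that this affine equation is nonconstant. We get a hypersurface in an irreducible variety of dimension $18$. It projects onto the irreducible $15$-dimensional variety of triples $(a,b,c)$. The fibres are hyperplane sections of $SL_2(\C)$, equivalent to $\tr g=\lambda$ or to $g_{11}=\lambda$, and these are irreducible surfaces. So the hypersurface is irreducible. It follows that $\mathcal S$ lies in an irreducible variety of complex null subspaces of $\s\ot\C$. By transversality this variety has dimension $15$, so it is the closure of $\mathcal S$. Adding the conjugates preserves irreducibility.

\medskip
{\em Parameters.} Put $N(V)=\{v:v\w\omega\w\omega=0\mbox{ for all }\omega\in V\}$. In the elliptic family $N(V)\supset\Pi$. Equality holds when the $\varphi_\mu$ are distinct modulo $\pi$, since the elements $\omega\w\omega$ then span $\Lambda^2\Pi\w\Lambda^2\Pi^\perp$. So a conjugation between generic members preserves $\Pi$. The identity component of the stabilizer of $\Pi$ acts on $U$ by phases and by $SO(4)$. Thus $(\varphi,\lambda)$ is generically determined up to a common shift of the $\varphi_\mu$ and a discrete ambiguity. This leaves seven parameters, and the family has dimension $7+15$.

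In the dynamical family $N(V)\supset\R v$. When $1-T$ is invertible, equality holds and the image of $V$ modulo $v$ is $\Lambda^2\R^3$. The identity component $SO(3)\times SO(2)$ of the stabilizer of these data acts on $T$ through conjugation by $SO(3)$. This leaves $8-3=5$ parameters.

For the pentagon sphere, $V$ is spanned by the elements $v_j\w v_{j+1}$, where $v_1,\dots,v_5$ is an orthonormal basis of $\R^5$. So $N(V)=0$, and $V$ determines the hyperplane $\R^5$. The decomposable elements of $V$ form a pentagon of projective lines whose vertices generate $so(5)$. Hence the stabilizer of $V$ is finite, and there are $15-10=5$ parameters.

The conditions $\dim N(V)\geq2$, $\dim N(V)\geq1$ and (a) are Zariski closed, and they hold on the first, second and third family respectively. The classical sphere belongs to the first two families and violates (a). Together with the values of $N(V)$ just found, this excludes every inclusion except that of the first closure in the second. That one is excluded by dimension.

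\medskip
{\em Growth.} As base point $W_0\in Z$ take the classical sphere for the first two families and the pentagon sphere for the third. At $W_0$ the algebra $R$ is a polynomial or skew polynomial ring in five variables, hence Koszul. Let $W^k$ be the span of the products of $k$ elements of $W$. On all of $Z$ we have $\tr(W^3)=0$, so $\dim W^2\leq11$ and $\dim W^3\leq15$. Equality holds at $W_0$, and therefore on a Zariski open neighbourhood.

On this neighbourhood the space $I\subset W^*\ot W^*$ of relations consists of the forms $\tr(m\,m_1m_2)$ with $m\in sl_4/W$, so $\dim I=10$. For $m\in W^2$ the form $\tr(m\,m_1m_2m_3)$ lies in $(I\ot W^*)\cap(W^*\ot I)$, and it is zero only for scalar $m$. This intersection thus has dimension at least $10$. By semicontinuity it has dimension exactly $10$ on a smaller neighbourhood of $W_0$. There $R$ has dimensions $5,15,35$ in degrees $1,2,3$.

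We use Drinfeld's deformation principle in the form given in \cite[Ch.~6, Thm.~2.1]{pp}. In the variety of quadratic algebras with fixed dimensions in degrees $1,2,3$, the Koszul algebras are the intersection of a sequence of Zariski open sets, and on the $n$th of these sets the dimension in degree $n$ is locally constant. Since $Z$ is irreducible, we get open sets $Z_n\ni W_0$ on which $R$ has the classical dimensions up to degree $n$. We shrink $Z_n$ so that multiplication by $r^2$ is injective up to degree $n$. On $\bigcap Z_n$ the assertions about $R_V$ hold. Moreover, the spaces $F_nA=R_{\leq n}/(r^2-1)R_{\leq n-2}$ form a vector bundle over $Z_n$.

\medskip
{\em The charge.} Let $A_0$ be the algebra at $W_0$. We need two facts: its charge is nonzero, and $HC_5(A_0)=0$. Both are well known for the algebra $\mathcal O=\C[y^1,\dots,y^5]/(|y|^2-1)$ of the classical sphere.

For the pentagon sphere we use a finite analogue of the splitting homomorphism of \cite{cdv}. In the notation (\ref{pauli}), put $\gamma_j'=\gamma_{2j}$, and let $G$ be the finite group which these matrices generate. It acts on $\Mat_4(\C)$ by conjugation, and we let it act on $y^j$ by the same sign as on $\gamma_j'$. The action on $B=\mathcal O\ot\Mat_4(\C)$ factors through $\bar G=(\mathbb Z/2)^4$. Each character of $\bar G$ is carried by exactly one of the sixteen basic monomials in the $\gamma_j'$. Comparing monomial bases of the homogeneous algebras, we see that
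\begin{equation}\label{split}
x^j\mapsto y^j\gamma_j'
\end{equation}
identifies $A_0$ with the fixed algebra $B^G$. Now $s=\sum y^j\Gamma_j$, where the matrices $\Gamma_j=\gamma_j\ot\gamma_j'$ anticommute and have product $\pm1$. The cyclic cocycle $\int_{S^4}\tr(a_0\,da_1\cdots da_4)$ therefore takes the nonzero value $\pm16\cdot4!\,{\rm vol}(S^4)$ on $\chi(e)$.

Since the sixteen monomials are invertible, $A_0$ is Morita equivalent to $B\rtimes\bar G$. This is a direct factor of $B\rtimes G\simeq\Mat_4(\mathcal O\rtimes G)$. For a finite group acting on a smooth complex affine variety, the cyclic homology of the crossed product is the space of coinvariants in the sum, over $g\in G$, of the cyclic homologies of the fixed varieties \cite{bar}. Here each $g$ changes an even number of signs, so the fixed varieties are complex spheres of dimension $4$, $2$ or $0$. For these $HC_5=H^3\oplus H^1=0$. Hence $HC_5(A_0)=0$.

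Let $Y_n\subset Z_{2n}$ be the constructible set on which $\chi(e)$ is, modulo cyclic permutations, the boundary of an element of $(F_nA)^{\ot6}$. It suffices to show that no $Y_n$ is dense. A dense $Y_n$ would contain an open set on which this boundary map has constant rank. Choose an irreducible curve through $W_0$ meeting that open set. Let $\Lambda$ be the local ring of its normalization at a point over $W_0$, with uniformizer $\hbar$.

Since $W_0$ lies in every $Z_k$, the algebras $A$ define a free $\Lambda$-algebra whose reduction modulo $\hbar$ is $A_0$. Its cyclic complex $C$ over $\Lambda$ is torsion free and reduces to that of $A_0$. By the choice of the curve, $\hbar^k\chi(e)$ is a boundary in $C$ for some $k$. The exact sequence
\[
0=HC_5(A_0)\longrightarrow H_4(C)\stackrel{\hbar}{\longrightarrow}H_4(C)
\]
shows that $\chi(e)$ itself is a boundary. Reducing modulo $\hbar$, we find that the charge of $A_0$ is zero, a contradiction.
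\end{proof}

\section{The representations}

Since $s$ is unitary, the generators of $A_V$ are uniformly bounded in all $*$-representations, and $A_V$ has an enveloping $C^*$-algebra. We show that on large parts of the dynamical and symplectic families nothing is lost in passing to it.

\begin{theorem}\label{reps}
The finite-dimensional $*$-representations separate the elements of $A_V$ in the following cases.
\begin{itemize}
\item[(1)] $V$ is dynamical and $|\xi|^2+|T^2\xi|^2>2|T\xi|^2$ for all nonzero $\xi\in\R^3$. This open condition holds for $T=\diag(q,q,q^{-2})$ with $0<|q|<1$.
\item[(2)] $V$ lies in a suitable neighbourhood of the pentagon sphere in $\mathcal S$, outside a set of measure zero.
\end{itemize}
\end{theorem}

\begin{proof}
(1) For $\xi\neq0$ the sequence $|T^k\xi|^2$ is strictly convex. So no power $T^n$ with $n\geq1$ is orthogonal, and the sets
\[
C_n=\{\xi\in\R^3:|\xi|=|T^n\xi|=1\}
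\]
are pairwise disjoint. As $\det T=1$, the form $|T^n\xi|^2-|\xi|^2$ is indefinite, so each $C_n$ is an infinite algebraic set. The union of any infinite collection of them is therefore Zariski dense in $S^2$.

For $\xi\in C_n$ we have $|T^k\xi|<1$ when $0<k<n$. On a space with orthonormal basis $\psi_0,\dots,\psi_{n-1}$, the formulas
\[
x\,\psi_k=(T^k\xi)\,\psi_k,\qquad w\,\psi_k=\sqrt{1-|T^{k+1}\xi|^2}\;\psi_{k+1}
\]
define a $*$-representation of (\ref{D}). Every element of $A_V$ is a sum of terms $w^mf(x)$ and $f(x)w^{*m}$, with $f$ a polynomial, and these terms shift $k$ by $m$ and $-m$. It is thus enough to consider an element $w^mf(x)$ killed by all these representations. Then $f$ vanishes on $T^kC_n$ whenever $n>k+m$. Hence it vanishes on each of the infinitely many distinct ellipsoids $T^kS^2$, and $f=0$.

\medskip
(2) We deform the representations (\ref{split}) by an implicit function argument of the type introduced in \cite{nr}. Let $\sharp$ act on both factors of $\Mat_4(\C)\ot\Mat_4(\C)$; it fixes each $\Gamma_j$. For $V\in\mathcal S$ near the pentagon sphere and $k=1,2$, let $E_k(V)$ be the space of Hermitian $\sharp$-invariant elements of $W^k\ot\Mat_4(\C)$. These spaces form analytic vector bundles. A zero of the map
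\[
\Phi:E_1(V)\to E_2(V),\qquad\Phi(s)=s^2-1,
\]
is a $*$-representation of $A_V$ on $\C^4$.

At the pentagon sphere, fix $s_y=\sum y^j\Gamma_j$ with $y\in S^4$ and all $y^j\neq0$. We claim that every $\eta\in E_2$ commuting with $s_y$ has the form $s_y\xi+\xi s_y$ with $\xi\in E_1$. Expand $\eta$ as a sum of terms $(\eta_0+\eta_2)g$. Here $g$ runs over the sixteen basic monomials in the $1\ot\gamma_j'$, and $\eta_k$ has degree $k$ in the Clifford algebra of the $\Gamma_j$. Each term commutes with $s_y$ separately. We have $gs_y=s_{y'}g$, where $y'$ is obtained from $y$ by changes of sign.

If $g\neq1$, then $y'\neq y$. The degree three part of the commutation relation is $(y-y')\w\eta_2=0$, so $\eta_2=(y-y')\w\zeta$ for a vector $\zeta$. Subtracting the anticommutator of $s_y$ and $\zeta g$ leaves a scalar multiple of $g$ which commutes with $s_y$, and so is zero. If $g=1$, invariance under $\sharp$ gives $\eta_2=0$, and $\eta_0$ is the anticommutator of $s_y$ and $\eta_0s_y/2$. Averaging the resulting $\xi$ over $*$ and $\sharp$ proves the claim.

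Trivialize the bundles and write $E_2=K\oplus K'$, where $K$ is the commutant of $s_y$ in $E_2$ at the base point. By the claim, the $K$-component of $\Phi$ is a submersion in the variable $s$. Where this component vanishes, $\Phi(s)$ lies in $K'$ and commutes with $s$. Since $[s,\cdot\,]$ is injective on $K'$ near the base point, $\Phi(s)=0$ there. So the representations $s_{\tilde y}$, for all $\tilde y\in S^4$ near $y$, extend analytically over one connected neighbourhood $\mathcal U\subset\mathcal S$.

By (\ref{split}) these representations separate the elements of $A_0$. For each $n$, finitely many of them are therefore jointly injective on $F_nA_0$. The same then holds for $F_nA_V$ outside a proper analytic subset of $\mathcal U$. The union of these subsets over $n$ has measure zero.
\end{proof}

\section{Final remarks}

Theorem~\ref{class} leaves out only solutions with at most four independent coordinates which either commute or live in an algebra without a faithful trace. We do not know whether any of them has nonzero charge.

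\noindent
Theorem~\ref{flat} concerns very general parameters and the polynomial algebras. It would be useful to list the exceptional parameters, and to decide when $[e_V]-2[1]$ survives in the $K$-theory of the $C^*$-algebra.

\noindent
The metric problem of \cite{cojmp,cl} asks for a Dirac operator $D$ such that $\tr(s\,[D,s]^4)$ is a nonzero multiple of the chirality operator. For the pentagon sphere, the round Dirac operator on $\C^4$-valued spinors has this property. Indeed, under (\ref{split}) only products of five distinct $\gamma_j$ contribute to the trace, and one recovers the classical expression. Which other members of the three families carry such an operator remains open.

\end{document}
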